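\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of confinement near point vortices\\ on the rotating sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euler equation on the rotating sphere, with absolute vorticity initially supported in caps of radius $\eps$ around finitely many points. Donati and Roulley proved that, for every $\beta<1/2$, the support stays within $\eps^\beta$ of the point-vortex solution for a time of order $|\ln\eps|$. We give a short proof of this theorem. It rests on one monotone quantity: the integral, against a vortex, of a weight that blows up on an expanding circle. The proof gives the radius $4\sqrt\eps\,e^{\lambda t}$, with an explicit $\lambda$ that depends neither on the supremum of the vorticity nor on the rotation speed. The same estimate yields the optimality of the logarithmic time, and power-law confinement with a larger exponent than was known.
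\end{abstract}

\tableofcontents

\section{Introduction}

A sharply concentrated vortex in an ideal fluid is commonly replaced by a Dirac mass, which reduces the Euler equation to a finite system of ordinary differential equations. The confinement problem asks for how long every particle that carries vorticity remains close to a solution of this system. Donati and Roulley \cite{DR26} recently answered this question on the rotating sphere. The purpose of this paper is to prove their confinement theorem by a much shorter argument.

\subsection{Vorticity confinement on the plane}

The point-vortex model was justified in the plane by Marchioro and Pulvirenti \cite{MP83,MP93}. Butt\`a and Marchioro \cite{BM18} showed that vortices of initial radius $\eps$ stay within $\eps^\beta$ of well separated point vortices for a time of order $|\ln\eps|$, for any $\beta<1/2$. Donati \cite{D24} proved that this time is optimal in general. Longer times are reached for special configurations \cite{BM18} and for nearly radial vortices \cite{Meyer}. For a single positive vortex, Iftimie, Sideris and Gamblin \cite{ISG99} bounded the radius of the support by $O((t\ln t)^{1/4})$.

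The classical method has two stages. One first shows that very little vorticity lies far from the center of a vortex, by an iteration over annuli or by estimating moments of high order. One then uses a bound on the supremum of the vorticity to show that this small mass cannot push the outermost particle much further.

Recently Cao, Fan and Wang \cite{CFW26} removed the logarithm from the bound of \cite{ISG99}, using moments alone. They factorize the interaction kernel, derive a convolution inequality between the moments of orders $4n+2$, and compare the partial sums of the generating series with the solution of a differential system. Their theorem concerns planar vorticity of one sign with no exterior field, and it holds for $L^1$ data.

\subsection{The barotropic model}

Let $\Sp\subset\R^3$ be the unit sphere, rotating about $\e_3$ at speed $\gamma\in\R$, and let $\sigma$ be its area measure. Norms, Lipschitz constants and open balls $B(x,r)$ all refer to the Euclidean distance of $\R^3$. The absolute vorticity $\zeta$ has zero mean and solves
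\begin{equation}\label{Euler}
\partial_t\zeta+u\cdot\nabla\zeta=0,\qquad
u(t,\x)=\frac1{2\pi}\int_{\Sp}K(\x,\y)\zeta(t,\y)\dd\sigma(\y)+\gamma\,\e_3\wedge\x,\qquad
K(\x,\y)\triangleq\frac{\x\wedge\y}{|\x-\y|^2}.
\end{equation}
As in \cite{DR26}, the solution with datum $\zeta_0\in L^\infty(\Sp)$ is the global one given by Yudovich's theory \cite{Y63}. Its velocity $u$ is continuous in $(t,\x)$ and generates a continuous flow $\phi_t$ of area-preserving homeomorphisms, and $\zeta(t)=\zeta_0\circ\phi_t^{-1}$. We use nothing else about the Euler equation.

\subsection{Point vortices on the rotating sphere}

Let $N\geq2$, and let $\Gamma_1,\dots,\Gamma_N$ be nonzero intensities with $\sum_i\Gamma_i=0$. The point-vortex system is
\begin{equation}\label{PVS}
\dot\x_i=\sum_{j\neq i}\frac{\Gamma_j}{2\pi}K(\x_i,\x_j)+\gamma\,\e_3\wedge\x_i,\qquad \x_i(0)=\x_i^0\in\Sp,\qquad 1\leq i\leq N.
\end{equation}
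We refer to \cite{KN98,PM98} for its dynamics. Given $d_0\in(0,2]$, we call a solution \emph{$d_0$-separated} on a time interval if $|\x_i(t)-\x_j(t)|\geq d_0$ on this interval for all $i\neq j$.

\subsection{Main results}

We begin by recalling that collisions are exceptional \cite[Theorem 1.2]{DR26}.

\begin{theo}\label{theo:collisions}\textbf{(Collisions are improbable)}
The solution of \eqref{PVS} is global for almost every initial configuration in $(\Sp)^N$.
\end{theo}

For the Euler equation we consider the following data, where $\eps\in(0,1)$.

\begin{hypothesis}\label{hyp}
We have $\zeta_0^\eps=\sum_{i=1}^N\zeta_{0,i}^\eps$, where each $\zeta_{0,i}^\eps\in L^\infty(\Sp)$ satisfies
\[
\frac{\zeta_{0,i}^\eps}{\Gamma_i}\geq0,\qquad \int_{\Sp}\zeta_{0,i}^\eps\dd\sigma=\Gamma_i,\qquad \supp\zeta_{0,i}^\eps\subset B(\x_i^0,\eps).
\]
\end{hypothesis}

In \cite{DR26} it is also assumed that, for some fixed $M>0$ and $\eta\geq2$,
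\begin{equation}\label{size}
\|\zeta_0^\eps\|_{L^\infty}\leq M\eps^{-\eta}.
\end{equation}
Our confinement estimates do not need this. We write $\zeta^\eps$ for the solution of \eqref{Euler} and define the exit time
\[
\tau_{\eps,\beta}\triangleq\sup\Big\{t\geq0\ :\ \supp\zeta^\eps(s)\subset\bigcup_{i=1}^NB\big(\x_i(s),\eps^\beta\big)\ \text{ for all }s\in[0,t]\Big\}.
\]
The main theorem is \cite[Theorem 1.3]{DR26}, here with explicit constants and without \eqref{size}.

\begin{theo}\label{theo:main}\textbf{(Confinement for a logarithmic time)}
Assume that the solution of \eqref{PVS} is global and $d_0$-separated on $[0,\infty)$. Let $\beta<1/2$ and set
\begin{equation}\label{lambda}
\lambda\triangleq\Big(18+\frac{16}{\pi d_0^2}\Big)\sum_{j=1}^N|\Gamma_j|,\qquad \alpha\triangleq\frac{1-2\max(\beta,0)}{4\lambda}.
\end{equation}
There is $\eps_0=\eps_0(\beta,d_0)>0$ such that, for every $\eps\in(0,\eps_0)$ and every datum satisfying Hypothesis~\ref{hyp},
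\[
\tau_{\eps,\beta}\geq\alpha|\ln\eps|.
\]
\end{theo}

More precisely, the $i$-th vortex stays within $4\sqrt\eps\,e^{\lambda t}$ of $\x_i(t)$ as long as this radius is at most $d_0/4$; see Proposition~\ref{prop:quant}. The next statement contains \cite[Theorem 1.4]{DR26}.

\begin{theo}\label{theo:optimal}\textbf{(The logarithmic time is optimal)}
Let $N=3$, $\x_i^0=\e_i$ and $(\Gamma_1,\Gamma_2,\Gamma_3)=(1,1,-2)$. The solution of \eqref{PVS} is global and $\sqrt2$-separated. There are $M>0$ and $\eta\geq2$ such that, for every $\beta>0$ and every small enough $\eps$, some datum satisfying Hypothesis~\ref{hyp} and \eqref{size} has
\[
\tau_{\eps,\beta}\leq12\pi|\ln\eps|.
\]
\end{theo}

Our last statement improves \cite[Theorem 1.5]{DR26}, which gives $\tau_{\eps,\beta}\geq\eps^{-\alpha}$ for $\alpha<\min(\beta,2-4\beta)$.

\begin{theo}\label{theo:power}\textbf{(Power-law confinement of the polar pair)}
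Let $N=2$, $\x_1^0=-\x_2^0=\e_3$ and $\Gamma_1=-\Gamma_2=\Gamma$. There is an absolute constant $c_0>0$ such that, for every $\beta<1/2$, every small enough $\eps$ and every datum satisfying Hypothesis~\ref{hyp},
\[
\tau_{\eps,\beta}\geq\frac{c_0}{|\Gamma|}\,\eps^{-\min(2/3,\,2-4\beta)}.
\]
\end{theo}

\subsection{Comments on the method and on what is new}

View one vortex as a probability measure $\mu$ with center of mass $c\in\R^3$, and surround it by a barrier $|\x-c|=R(t)$. We study
\[
Q\triangleq\int\Phi\Big(\frac{|\x-c|^2}{R^2}\Big)\dd\mu(\x),\qquad \Phi(z)\triangleq\frac z{1-z^2}.
\]
The same quantity $Q$ bounds two things: its own relative growth under self-induction, and the self-induced radial velocity on the barrier. If $R$ grows fast enough, the first bound makes $Q$ nonincreasing, and the second prevents any particle from reaching the barrier. Both bounds come from two pointwise inequalities on the kernel, stated in \eqref{H}. The other vortices only add a constant to the rate $\dot R/R$.

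This replaces the following steps of \cite{DR26}: the estimate of the second moment, the estimate of the moments of order $4n$ with its three-region splitting, the bound on the mass of the tail, the rearrangement argument, and the comparison equation for the radius.

Several ingredients are borrowed. The antisymmetry of the kernel and the cancellation due to the center of mass are classical \cite{MP93,ISG99}. Taking the center of mass inside the ball, and the kernel called $H$ below, come from \cite{DR26}. The closest argument is that of \cite{CFW26}. Up to normalization, $Q$ is the sum of their generating series, and they too move its argument with time, so the choice of $\Phi$ is theirs. Our contribution is to estimate this sum directly, and to control the support through the velocity on the barrier. No moment inequality, factorization or truncated series is then needed, and an exterior field costs one line. A potential that blows up at a moving barrier is also used, in a different subject, by Batson, Spielman and Srivastava \cite{BSS12}.

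\medskip
Section~\ref{sec:collisions} proves Theorem~\ref{theo:collisions} and is not used later. Section~\ref{sec:estimates} contains the barrier estimate. Theorems~\ref{theo:main} and~\ref{theo:optimal} are deduced from it in Section~\ref{sec:log}, and Theorem~\ref{theo:power} in Section~\ref{sec:power}. The whole proof of the main theorem consists of Section~\ref{sec:estimates}, Section~\ref{sec:proofmain} and the elementary Lemma~\ref{lem:K}.

\section{Improbability of collisions: proof of Theorem~\ref{theo:collisions}}\label{sec:collisions}

This is the classical argument of \cite{A78,DP82}, which \cite{DR26} applies to a regularized system. We include it for completeness.

Let $\mathcal A\subset(\Sp)^N$ be the open set of configurations of distinct points. Let $S_t$ be the local flow of \eqref{PVS} on $\mathcal A$, and let $T(X)$ be the lifespan of $X\in\mathcal A$. The sets $\{T>t\}$ are open. The system is Hamiltonian, so $S_t$ maps $\{T>t\}$ injectively into $\mathcal A$ and preserves the product measure. Set
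\[
f(X)\triangleq\sum_{i<j}\ln\frac2{|\x_i-\x_j|},\qquad
g(X)\triangleq\sum_{i,j,k\ \mathrm{distinct}}\frac{|\Gamma_k|}{2\pi|\x_i-\x_j|\,|\x_i-\x_k|}.
\]
Neither the rotation nor the mutual interaction of $\x_i$ and $\x_j$ changes $|\x_i-\x_j|$. By Lemma~\ref{lem:K} we therefore have $|\ddt f(S_tX)|\leq g(S_tX)$, and $g$ is integrable. For each integer $n\geq1$,
\[
\int_{\mathcal A}\int_0^{\min(n,T(X))}g(S_tX)\dd t\dd X\leq n\|g\|_{L^1}<\infty.
\]
Hence, for almost every $X$ and all $n$, the function $f(S_tX)$ is bounded for $t<\min(n,T(X))$. The terms of $f$ are nonnegative, so the trajectory stays in a compact subset of $\mathcal A$ during that time. Thus $T(X)>n$ for all $n$. \qed

\section{Estimates on the evolution of one vortex}\label{sec:estimates}

Let $\zeta_0^\eps$ satisfy Hypothesis~\ref{hyp}. We write $\zeta_i^\eps(t)\triangleq\zeta_{0,i}^\eps\circ\phi_t^{-1}$ and
\[
\mu_i(t)\triangleq\frac{\zeta_i^\eps(t)}{\Gamma_i}\,\sigma,\qquad c_i(t)\triangleq\int\x\dd\mu_i(t)(\x)\in\R^3.
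\]
Each $\mu_i(t)$ is a probability measure with bounded density. It is the image of $\mu_i(0)$ under $\phi_t$, and its support is $\phi_t(\supp\mu_i(0))$. The kernel $K$ is antisymmetric and, by Lemma~\ref{lem:K}, integrable against $\mu_i\otimes\mu_i$. Hence a vortex does not move its own center of mass:
\begin{equation}\label{cdot}
\iint K\dd\mu_i\dd\mu_i=0,\qquad
\dot c_i=\int u\dd\mu_i=\gamma\,\e_3\wedge c_i+\sum_{j\neq i}\frac{\Gamma_j}{2\pi}\iint K(\x,\y)\dd\mu_i(\x)\dd\mu_j(\y).
\end{equation}

\subsection{The self-induced radial velocity}

Recall that $\Phi(z)=z/(1-z^2)$ on $[0,1)$, and put $\Phi(1)=+\infty$. The derivative $\Phi'(z)=(1+z^2)/(1-z^2)^2$ is increasing, and $\Phi'(0)=1$.

\begin{lem}\label{lem:weight}
For $0\leq b\leq a<1$,
\begin{equation}\label{weight}
b\big(\Phi'(a)-\Phi'(b)\big)\leq8(a-b)\,\Phi(b)\,a\Phi'(a),\qquad \Phi'(b)-1\leq3b\,\Phi(b)\,\Phi'(a).
\end{equation}
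\end{lem}

\begin{proof}
Let $U=1/(1-a^2)$ and $V=1/(1-b^2)$. Then $1\leq V\leq U$, $\Phi(b)=bV$ and $\Phi'(a)=2U^2-U\geq U^2$. Since $U-V=(a^2-b^2)UV$, we have
\[
\Phi'(a)-\Phi'(b)=(U-V)(2U+2V-1)\leq8(a-b)\,aU^2V,\qquad \Phi'(b)-1=(3b^2-b^4)V^2\leq3b^2VU^2.\qedhere
\]
\end{proof}

Now let $\mu$ be a probability measure on $\Sp$ with bounded density, let $c$ be its center of mass, and let $R>0$. Since $\mu$ is not a Dirac mass, $|c|<1$. Define
\begin{equation}\label{defs}
z(\x)\triangleq\frac{|\x-c|^2}{R^2},\qquad J(\x)\triangleq(\x-c)\cdot\int K(\x,\y)\dd\mu(\y),\qquad
Q\triangleq\int\Phi(z)\dd\mu,\qquad E\triangleq\int z\Phi'(z)\dd\mu.
\end{equation}

\begin{lem}\label{lem:radial}
\begin{itemize}
\item[(i)] If $z\leq1$ on $\supp\mu$, then $|J(\x)|\leq12Q$ at every $\x\in\Sp$ with $z(\x)=1$.
\item[(ii)] If $z<1$ on $\supp\mu$, then $\big|\int\Phi'(z)J\dd\mu\big|\leq54\,QE$.
\end{itemize}
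\end{lem}

\begin{proof}
For distinct $\x,\y\in\Sp$, write $r=|\x-c|$, $s=|\y-c|$, $d=|\x-\y|$, $a=z(\x)$ and $b=z(\y)$. All five numbers are positive. Set
\[
D(\x,\y)\triangleq(\x-c)\cdot(\x\wedge\y)=-c\cdot(\x\wedge\y)=(\y-c)\cdot(\x\wedge\y).
\]
The second expression shows that $D$ is antisymmetric and that $\int D(\x,\y)\dd\mu(\y)=-c\cdot(\x\wedge c)=0$. The third shows that $|D|\leq sd$. Since $J(\x)=\int Dd^{-2}\dd\mu(\y)$, we get
\[
\int J\dd\mu=0,\qquad J(\x)=\int H(\x,\y)\dd\mu(\y),\quad\text{where}\quad H(\x,\y)\triangleq D(\x,\y)\Big(\frac1{d^2}-\frac1{r^2}\Big).
\]
Suppose that $s\leq r$. The triangle inequality gives $|r-d|\leq s$, $d\leq2r$ and $r^2-s^2\leq2rd$. Therefore
\[
|H(\x,\y)|\leq sd\,\frac{3rs}{d^2r^2}=\frac{3s^2}{rd},\qquad
|H(\x,\y)+H(\y,\x)|=|D|\Big(\frac1{s^2}-\frac1{r^2}\Big)\leq\frac{2r^2}{s^2}.
\]
It follows that, for $b\leq a$,
\begin{equation}\label{H}
(a-b)\,|H(\x,\y)|\leq6b,\qquad |H(\x,\y)+H(\y,\x)|\leq\frac{2a}b.
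\end{equation}

(i) For $a=1$, the first inequality gives $|H(\x,\y)|\leq6b/(1-b)\leq12\Phi(b)$. Integrate in $\y$.

(ii) Let $\psi=\Phi'-1\geq0$. Using $\int J\dd\mu=0$ and symmetrizing, we find
\[
\int\Phi'(z)J\dd\mu=\int\psi(z)J\dd\mu=\frac12\iint\big[\psi(a)H(\x,\y)+\psi(b)H(\y,\x)\big]\dd\mu(\x)\dd\mu(\y).
\]
For $b\leq a$, write the bracket as
\[
\big(\psi(a)-\psi(b)\big)H(\x,\y)+\psi(b)\big(H(\x,\y)+H(\y,\x)\big).
\]
By \eqref{weight} and \eqref{H}, its absolute value is at most $(48+6)\,\Phi(b)\,a\Phi'(a)$. The bracket is symmetric in $(\x,\y)$, so for all pairs it is bounded by $54\big(\Phi(b)\,a\Phi'(a)+\Phi(a)\,b\Phi'(b)\big)$. Integrating gives the claim.
\end{proof}

\subsection{Growth of the support}

\begin{prop}\label{prop:barrier}
Fix $i$ and $T>0$. Assume that, for $t\in[0,T]$ and $\x\in\supp\mu_i(t)$,
\[
u(t,\x)=\frac{\Gamma_i}{2\pi}\int K(\x,\y)\dd\mu_i(t)(\y)+\Omega(t)\wedge\x+G(t,\x),
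\]
where $\Omega(t)\in\R^3$ and $G(t,\cdot)$ is $L$-Lipschitz on $\supp\mu_i(t)$. If $\rho\geq3\eps$ and $\lambda\geq4L+18|\Gamma_i|\eps^2\rho^{-4}$, then
\[
\supp\mu_i(t)\subset B\big(c_i(t),\rho e^{\lambda t}\big)\qquad\text{for all }t\in[0,T].
\]
\end{prop}

\begin{proof}
We use the notation \eqref{defs} with $\mu=\mu_i(t)$, $c=c_i(t)$ and $R=\rho e^{\lambda t}$. Put $\kappa=\Gamma_i/(2\pi)$ and $q=2\eps^2/\rho^2$. Since $54/\pi<18$ and $R\geq\rho$,
\begin{equation}\label{rate}
\lambda>4L+\frac{54|\kappa|q}{R^2}.
\end{equation}
At time $0$ we have $|\x-c|\leq2\eps$ on the support, so $z\leq4/9$ and $\Phi(z)<2z$ there. Moreover $\int|\x-c|^2\dd\mu\leq\int|\x-\x_i^0|^2\dd\mu\leq\eps^2$. Hence $Q(0)<q$.

By the first identity in \eqref{cdot}, $\dot c=\Omega\wedge c+\int G\dd\mu$. Along the path of a particle $\x$ of the support, the term $\Omega\wedge(\x-c)$ is orthogonal to $\x-c$, so
\[
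\frac12\ddt|\x-c|^2=\kappa J(\x)+\int(\x-c)\cdot\big(G(t,\x)-G(t,\y)\big)\dd\mu(\y).
\]
As $|\x-c|\,|\x-\y|\leq2R^2\max(z(\x),z(\y))$, the derivative $\dot z$ of $z$ along this path satisfies
\begin{equation}\label{zdot}
\frac12\dot z\leq\frac{\kappa J(\x)}{R^2}+2L\int\max\big(z(\x),z(\y)\big)\dd\mu(\y)-\lambda z(\x).
\end{equation}
The maximum of $z$ over the support is continuous in time. Suppose that it reaches $1$ for the first time at $t_*\in(0,T]$.

\smallskip\noindent
$\blacktriangleright$ \textit{The quantity $Q$ does not increase.} On $[0,t_*)$ the function $Q$ is $C^1$, with $\dot Q=\int\Phi'(z)\dot z\dd\mu$. Multiply \eqref{zdot} by $\Phi'(z(\x))$ and integrate. Lemma~\ref{lem:radial}(ii) and the inequality $\Phi'(a)\max(a,b)\leq a\Phi'(a)+b\Phi'(b)$ give
\[
\frac12\dot Q\leq\Big(\frac{54|\kappa|Q}{R^2}+4L-\lambda\Big)E.
\]
By \eqref{rate}, $\dot Q\leq0$ whenever $Q\leq q$. Since $Q(0)<q$, we get $Q\leq Q(0)$ on $[0,t_*)$. Fatou's lemma, applied along the particle paths, then gives $Q(t_*)\leq q$.

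\smallskip\noindent
$\blacktriangleright$ \textit{No particle reaches the barrier.} Take a particle of the support with $z=1$ at time $t_*$. It had $z<1$ at all earlier times, so $\dot z\geq0$ at $t_*$. But \eqref{zdot}, Lemma~\ref{lem:radial}(i) and \eqref{rate} give
\[
\frac12\dot z\leq\frac{12|\kappa|q}{R^2}+2L-\lambda<0.
\]
This contradiction shows that $z<1$ on the support throughout $[0,T]$.
\end{proof}

\section{Logarithmic confinement}\label{sec:log}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proofmain}

It remains to compare the centers of mass with the point vortices. We measure the error by the continuous function
\begin{equation}\label{delta}
\delta(t)\triangleq\max_{1\leq i\leq N}\ \max_{\x\in\supp\mu_i(t)}|\x-\x_i(t)|.
\end{equation}

\begin{prop}\label{prop:quant}
Assume that the solution of \eqref{PVS} is $d_0$-separated on $[0,T]$, and let $\lambda$ be given by \eqref{lambda}. If Hypothesis~\ref{hyp} holds and $4\sqrt\eps\,e^{\lambda T}\leq d_0/4$, then
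\[
\delta(t)<4\sqrt\eps\,e^{\lambda t}\qquad\text{for all }t\in[0,T].
\]
\end{prop}

\begin{proof}
Let $h(t)=4\sqrt\eps\,e^{\lambda t}$ and $L=\frac4{\pi d_0^2}\sum_j|\Gamma_j|$, so that $\lambda=4L+18\sum_j|\Gamma_j|$. The assumption forces $\eps\leq1/64$, and $\delta(0)<h(0)$. Suppose that $\delta=h$ for the first time at $t_1\leq T$.

On $[0,t_1]$ we have $\delta\leq h\leq d_0/4$, so distinct vortices are at distance at least $d_0/2$. By \eqref{Klip}, the field $G=\sum_{j\neq i}\frac{\Gamma_j}{2\pi}\int K(\cdot,\y)\dd\mu_j(\y)$ is $L$-Lipschitz on $\supp\mu_i$. Proposition~\ref{prop:barrier}, with $\Omega=\gamma\e_3$ and $\rho=\sqrt\eps$, gives
\[
\supp\mu_i(t_1)\subset B\big(c_i(t_1),h(t_1)/4\big).
\]
Next, subtracting \eqref{PVS} from \eqref{cdot},
\[
\ddt(c_i-\x_i)=\gamma\,\e_3\wedge(c_i-\x_i)+\sum_{j\neq i}\frac{\Gamma_j}{2\pi}\iint\big(K(\x,\y)-K(\x_i,\x_j)\big)\dd\mu_i(\x)\dd\mu_j(\y).
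\]
The first term is orthogonal to $c_i-\x_i$. By \eqref{Klip}, the sum has norm at most $2L\delta\leq2Lh$. Hence
\[
|c_i(t_1)-\x_i(t_1)|\leq\eps+2L\int_0^{t_1}h\dd t\leq\eps+\frac{2L}\lambda h(t_1)\leq\eps+\frac12h(t_1).
\]
Together these bounds give $\delta(t_1)\leq\eps+\frac34h(t_1)<h(t_1)$, a contradiction.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{theo:main}]
Let $\beta_+=\max(\beta,0)$ and $T=\alpha|\ln\eps|$. Then $4\sqrt\eps\,e^{\lambda T}=4\eps^{1/4+\beta_+/2}$, and this exponent exceeds $\beta_+$ because $\beta_+<1/2$. So the radius is at most $\min(\eps^\beta,d_0/4)$ for $\eps<\eps_0(\beta,d_0)$. Proposition~\ref{prop:quant} gives $\delta<\eps^\beta$ on $[0,T]$, and therefore $\tau_{\eps,\beta}\geq T$.
\end{proof}

\subsection{Optimality: proof of Theorem~\ref{theo:optimal}}

As in \cite{D24,DR26}, we place very small vortices on a perturbation of an unstable configuration. We use an equilateral triangle. Its dynamics is classical \cite{KN98,PM98}, and its instability can be checked by hand.

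\smallskip\noindent
$\blacktriangleright$ \textit{The unstable triangle.} Let $(\y_1,\y_2,\y_3)$ solve the system \eqref{PVS}, and let $V=\det(\y_1,\y_2,\y_3)$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put $\ell_i=|\y_j-\y_k|^2=2-2\y_j\cdot\y_k$. Differentiating gives
\begin{equation}\label{sides}
\dot\ell_i=\frac{\Gamma_iV}{\pi\ell_j\ell_k}\,(\ell_j-\ell_k).
\end{equation}
Regard this as a linear system with the fractions as given coefficients. Triples of equal constants solve it. Hence the solution $(\x_i)$ starting from $(\e_1,\e_2,\e_3)$ keeps $\ell_1=\ell_2=\ell_3=2$ and $V=1$. It is thus global and $\sqrt2$-separated.

For another solution $(\y_i)$, set $\theta=\max_i|\y_i-\x_i|$, $\xi=\ell_1-\ell_2$ and $\chi=\ell_1+\ell_2-2\ell_3$. For small $\theta$, \eqref{sides} yields
\[
4\pi\dot\xi=\chi+O\big(\theta(|\xi|+|\chi|)\big),\qquad 4\pi\dot\chi=3\xi+O\big(\theta(|\xi|+|\chi|)\big).
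\]
So there is an absolute constant $\theta_0\in(0,1/5]$ such that, as long as $\theta\leq\theta_0$,
\[
4\pi\ddt(\xi\chi)\geq\frac12(\xi^2+\chi^2)\geq\xi\chi.
\]
During that time $(\y_i)$ is $1$-separated. Choose
\[
\y_1(0)=\e_1,\qquad\y_2(0)=\e_2,\qquad\y_3(0)=\cos(\eps/2)\,\e_3-\sin(\eps/2)\,\e_2.
\]
Then $\theta(0)\leq\eps/2$ and $\xi(0)=\chi(0)=2\sin(\eps/2)\geq\eps/2$. Thus $\xi\chi\geq\frac14\eps^2e^{t/(4\pi)}$ while $\theta\leq\theta_0$, whereas $\xi\chi\leq32$ always. For small $\eps$, it follows that $\theta$ first reaches $\theta_0$ at a time $t_\eps\leq12\pi|\ln\eps|$.

\smallskip\noindent
$\blacktriangleright$ \textit{The Euler solution.} Let $\lambda$ be given by \eqref{lambda} with $d_0=1$, and let $m=2+24\pi\lambda$. Take $\zeta_{0,i}^\eps$ constant on the cap $\Sp\cap B(\y_i(0),\eps^m/2)$ and zero elsewhere, with integral $\Gamma_i$. This cap has area $\pi\eps^{2m}/4$. So Hypothesis~\ref{hyp} holds around the points $\e_i$, and \eqref{size} holds with $M=3$ and $\eta=2m$.

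Apply Proposition~\ref{prop:quant} to the solution $(\y_i)$ on $[0,t_\eps]$, with $\eps^m$ in place of $\eps$. Since $4\eps^{m/2}e^{\lambda t_\eps}\leq4\eps$, we obtain $\supp\mu_i(t_\eps)\subset B(\y_i(t_\eps),4\eps)$ for each $i$. Choose $i$ with $|\y_i(t_\eps)-\x_i(t_\eps)|=\theta_0$. The $i$-th vortex is then at distance at least $\theta_0-4\eps$ from all three points $\x_j(t_\eps)$. This exceeds $\eps^\beta$ for small $\eps$, so $\tau_{\eps,\beta}\leq t_\eps$. \qed

\section{Power-law confinement: proof of Theorem~\ref{theo:power}}\label{sec:power}

The two point vortices are stationary. Since $\tau_{\eps,\beta}$ is nonincreasing in $\beta$, we may assume $1/3\leq\beta<1/2$. If the function $\delta$ of \eqref{delta} never reaches $\eps^\beta$, then $\tau_{\eps,\beta}=\infty$. Otherwise let $T\leq\tau_{\eps,\beta}$ be the first time at which it does.

\smallskip\noindent
$\blacktriangleright$ \textit{The centers stay near the poles.} By \eqref{cdot} and the antisymmetry of $K$, we have $\dot c_1-\dot c_2=\gamma\,\e_3\wedge(c_1-c_2)$. Hence
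\[
\int|\x-\e_3|^2\dd\mu_1+\int|\x+\e_3|^2\dd\mu_2=4-2\e_3\cdot(c_1-c_2)
\]
is constant in time, and so at most $2\eps^2$. By Jensen's inequality, $|c_i-\x_i|\leq\sqrt2\,\eps$.

\smallskip\noindent
$\blacktriangleright$ \textit{The exterior field is almost a rigid rotation.} For $\x,\y\in\Sp$ and $w=\x+\y$, we have $|\x-\y|^2=4-|w|^2$, so
\[
K(\x,\y)=\frac14\,\x\wedge\y+\frac{|w|^2\,\x\wedge w}{4(4-|w|^2)}.
\]
Let $t\leq T$, $\{i,j\}=\{1,2\}$ and $\y\in\supp\mu_j(t)$. For $\x$ in the closed ball of $\R^3$ with center $\x_i$ and radius $\eps^\beta$, we have $|w|\leq2\eps^\beta$. The last term therefore has gradient $O(\eps^{2\beta})$ in $\x$ on this ball. So Proposition~\ref{prop:barrier} applies with
\[
\Omega=\gamma\e_3-\frac{\Gamma_j}{8\pi}c_j,\qquad L=C|\Gamma|\eps^{2\beta},\qquad\rho=\frac{\eps^\beta}4,\qquad\lambda=C'|\Gamma|\eps^{2-4\beta},
\]
where $C$ and $C'$ are absolute constants and we used $2\beta\geq2-4\beta$. We conclude that
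\[
\eps^\beta=\delta(T)\leq\tfrac14\eps^\beta e^{\lambda T}+\sqrt2\,\eps.
\]
For small $\eps$ this forces $e^{\lambda T}\geq2$, which is the theorem with $c_0=(\ln2)/C'$. \qed

\appendix
\section{A technical lemma}

\begin{lem}\label{lem:K}
For $\x,\y\in\Sp$ we have $|\x\wedge\y|\leq|\x-\y|$ and $\int_{\Sp}|\x-\y|^{-1}\dd\sigma(\y)=4\pi$. If $d_0\in(0,2]$ and $\x,\y,\x',\y'\in\Sp$ satisfy $|\x-\y|\geq d_0/2$ and $|\x'-\y'|\geq d_0/2$, then
\begin{equation}\label{Klip}
|K(\x,\y)-K(\x',\y')|\leq\frac8{d_0^2}\big(|\x-\x'|+|\y-\y'|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $v=\y-\x$ and $v'=\y'-\x'$. The first bound follows from $\x\wedge\y=\x\wedge v$. The cap $\Sp\cap B(\x,r)$ has area $\pi r^2$ for $r\leq2$, which gives the value of the integral. Finally,
\[
K(\x,\y)-K(\x',\y')=(\x-\x')\wedge\frac v{|v|^2}+\x'\wedge\Big(\frac v{|v|^2}-\frac{v'}{|v'|^2}\Big),
\qquad\Big|\frac v{|v|^2}-\frac{v'}{|v'|^2}\Big|=\frac{|v-v'|}{|v|\,|v'|},
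\]
where the last identity is checked by squaring. Since $2/d_0\leq4/d_0^2$, this gives \eqref{Klip}.
\end{proof}

\end{document}
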